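\documentclass[12pt,leqno]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[english]{babel}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\ep}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\newcommand{\qed}{\hfill$\Box$\medskip}

\title{A Cantor set in the unit sphere with large rational hull}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
J\"oricke found Cantor sets in the unit sphere in $\CC^2$ whose polynomial hull contains a large ball. Her sets are rationally convex, and she left open whether all Cantor sets in the sphere are. We show that they are not. Every compact subset of a bounded strictly pseudoconvex domain in $\CC^n$, $n\ge2$, lies in the rational hull of a Cantor set of Hausdorff dimension two contained in the boundary. For the polynomial hull a Cantor set of Hausdorff dimension one suffices. Both dimensions are the smallest possible.
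\end{abstract}

The study of hulls of Cantor sets goes back to Rudin \cite{R}, who showed that they can be non-trivial. Vitushkin \cite{V} obtained a Cantor set in $\CC^2$ whose polynomial hull has interior points, and Henkin \cite{H} did the same for the rational hull. Izzo \cite{I} extended Henkin's example to $\CC^n$ in a strong form. J\"oricke \cite{J2} showed that for the polynomial hull Hausdorff dimension one can be achieved.

The question becomes more rigid if the set has to lie in the unit sphere $\partial\BB^2$ of $\CC^2$. There the topology of the embedding restricts the hull, as the following consequence of the Bedford--Klingenberg theorem shows (see \cite{FS}, and \cite{J1} for its history).

\head{Theorem a.} {\it A tame Cantor set in $\partial\BB^2$ has no points in its polynomial hull other than its own.}

\medskip
For wild Cantor sets the main result of \cite{J1} goes in the opposite direction.

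\head{Theorem b (J\"oricke).} {\it Each ball $\overline{\beta\BB^2}$, $\beta<1$, lies in the polynomial hull of some Cantor set in $\partial\BB^2$.}

\medskip
The sets of theorem b are intersections of unions of round solid tori. The boundaries of these tori are swept out by circles on complex lines, and for this reason the sets are rationally convex (\cite{J1}, remark 6). That paper ends with the question whether a Cantor set in the sphere can fail to be rationally convex. To our knowledge the question has remained open. We answer it by proving theorem b for the rational hull. At the same time we pass to all strictly pseudoconvex domains in all dimensions, and we determine the least possible Hausdorff dimension for both hulls.

The polynomial and the rational hull of a compact set $X\subset\CC^n$ are
\begin{align*}
\hat X&=\{p:\ |P(p)|\le\max\nolimits_X|P|\ \mbox{ for all polynomials }P\},\\
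h(X)&=\{p:\ P(p)\in P(X)\ \mbox{ for all polynomials }P\}.
\end{align*}
Thus $p\in h(X)$ means that a polynomial without zeros on $X$ cannot vanish at $p$. Clearly $h(X)\subset\hat X$. For a domain $G$ let $A(G)$ be the algebra of functions continuous on $\overline G$ and holomorphic in $G$.

\head{Theorem.} {\it Let $G\subset\CC^n$, $n\ge2$, be a bounded strictly pseudoconvex domain with $C^2$ boundary, and let $K\subset G$ be compact.

\smallskip\noindent
{\rm (A)} There is a Cantor set $E\subset\partial G$ of Hausdorff dimension two such that $f(K)\subset f(E)$ for all $f\in A(G)$. In particular $K\subset h(E)$.

\smallskip\noindent
{\rm (B)} There is a Cantor set $E\subset\partial G$ of Hausdorff dimension one such that $\max_K|f|\le\max_E|f|$ for all $f\in A(G)$. In particular $K\subset\hat E$.

\smallskip\noindent
If $K$ has interior points, neither dimension can be lowered.}

\medskip
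For example, there is a Cantor set in $\partial\BB^2$ which is hit by every closed complex curve in a larger ball that meets $\overline{\beta\BB^2}$. Indeed, such a curve is the zero set of a holomorphic function.

The proof rests on a way of cutting a subset of the boundary in two without cutting its rational hull. We describe it for the following unbounded realization of the ball:
\[
T=\{(z,w)\in\CC^2:\ \im w>x^2\},\qquad z=x+iy,\quad t=\re w .
\]
We use $(x,y,t)$ as coordinates on $\partial T$ and measure distances on $\partial T$ in these coordinates. The two sets
\[
\Pi^\pm=\{0\le\pm x\le1,\ |y|\le1,\ |t|\le x^2\}\subset\partial T
\]
meet the plane $\{x=0\}$, and each other, exactly in the segment
\[
I=\{x=t=0,\ |y|\le1\}.
\]
Put $\lambda_0=10^{-4}$.

\head{Main lemma.} {\it There is a neighbourhood $W$ of the point $(0,i\lambda_0)$ in $\CC^2$ with the following property. For every $\eta>0$ there are disjoint compact sets $X^+,X^-\subset\partial T$, contained in the $\eta$-neighbourhoods of $\Pi^+$ and $\Pi^-$ respectively, such that $W\subset h(X^+\cup X^-)$.}

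\head{Remark 1.} {\it The set $W$ does not depend on $\eta$, and it contains points on both sides of $\{x=0\}$. The sets $X^\pm$ can cross this plane only close to the segment $I$. This will allow us to place infinitely many copies of them along the plane.}

\head{Plan of proof of the main lemma.} Very close to $I$ there is a closed curve in $\partial T$ which is everywhere complex tangential. Along it run thin parallel holomorphic annuli with boundary in $\partial T$. We take two of them. The right boundary circle of the first and the left boundary circle of the second are put into $X^+$, the other two circles into $X^-$. For a polynomial without zeros on $X^+\cup X^-$ the argument principle then shows that the numbers of zeros on the two annuli add up to zero. So there are none. Finally we inflate a part of the first annulus until it reaches a depth independent of $\eta$.

Several ingredients have a history. The use of the argument principle to detect rational hulls goes back to Stolzenberg \cite{S}. Annuli with boundary in circle-invariant subsets of the sphere occur in the work of Alexander \cite{A} and of Duval and Gayet \cite{DG}, and rational hulls of circled sets were studied by Basener \cite{B}. Thin annuli along complex tangential knots are the quasipositive annuli of Rudolph \cite{Ru}. For the inflation we need a form of the classical continuity principle.

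\head{Lemma 1.} {\it Let $g(\mu,\zeta)$ be continuous on $[0,1]\times\CC$ and entire in $\zeta$. Let $\CF^\circ\subset\CF\subset[0,1]\times\CC$, where $\CF$ is compact and $\CF^\circ$ is open in $[0,1]\times\CC$. If $g$ has no zeros on $\CF\setminus\CF^\circ$ and none on $\CF\cap\{\mu=0\}$, then $g$ has no zeros on $\CF$.}

\head{Proof.} The set of $\mu$ for which $g(\mu,\cdot)$ vanishes somewhere on the slice $\CF_\mu$ is closed and does not contain $0$. For such $\mu$ the function $g(\mu,\cdot)$ is not identically zero, since it does not vanish at boundary points of $\CF_\mu$. Its zeros on $\CF_\mu$ lie in $\CF^\circ$ and persist for nearby $\mu$ by Hurwitz's theorem. So the set is also open, hence empty. \qed

\noindent{\bf Corollary 1.} {\it Let $D\subset\CC^n$ be open. Let $\varphi_\mu:\CC\to\CC^n$, $\mu\in[0,1]$, be a continuous family of holomorphic maps such that $\{(\mu,\zeta):\varphi_\mu(\zeta)\in\overline D\}$ is compact and $\varphi_0(\CC)\cap D=\emptyset$. Then}
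\[
\overline D\cap\varphi_1(\CC)\subset h\Big(\partial D\cap\bigcup\nolimits_\mu\varphi_\mu(\CC)\Big).
\]

\noindent{\bf Proof.} Apply lemma 1 to $P(\varphi_\mu(\zeta))$, with $\CF$ and $\CF^\circ$ the preimages of $\overline D$ and $D$. \qed

\noindent{\bf Proof of the main lemma.} We choose first a small $\kappa>0$ and then a small $\ep>0$ depending on $\kappa$.

\smallskip
{\it The curve.} For $\zeta=\theta+is\in\CC/2\pi\ZZ$ put
\[
z_\kappa(\zeta)=\kappa\sin2\zeta-i\sin\zeta,\qquad
w_\kappa(\zeta)=-\tfrac43\kappa\cos^3\zeta+i\kappa^2\sin^22\zeta .
\]
For real $\zeta$ we get a closed curve in $\partial T$ with coordinates
\[
\gamma(\theta)=(\kappa\sin2\theta,\ -\sin\theta,\ -\tfrac43\kappa\cos^3\theta).
\]
It is embedded, since $y$ and $t$ determine $\theta$, and it lies within distance $O(\kappa)$ of $I$. The function $q=(\re z_\kappa)^2-\im w_\kappa$ vanishes for $s=0$, and there
\[
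\partial q/\partial s=2\kappa\sin2\theta\cos\theta-4\kappa\cos^2\theta\sin\theta=0 .
\]
Hence $q=s^2q_1$, with $q_1$ real analytic in $(\kappa,\theta,s)$. The Laplacian of $q$ is $2|z_\kappa'|^2$. So for $s=0$ we have
\[
q_1=|z'_\kappa(\theta)|^2=\cos^2\theta+4\kappa^2\cos^22\theta>0 .
\]
Put $\sigma=s\sqrt{q_1}$, so that $q=\sigma^2$. For $\kappa=0$ we have $q=\cos^2\theta\sinh^2s$. Therefore on the rectangle
\[
R=\{|\theta|\le\pi/4,\ |s|\le1/2\}
\]
the function $\sigma$ is defined for small $\kappa$ and equals $\cos\theta\sinh s+O(\kappa)$ in the $C^1$ norm. In particular, for small $\kappa$,
\begin{equation}\label{sig}
\tfrac12\le\partial\sigma/\partial s\le2\ \mbox{ on }R,\qquad |\sigma|>\tfrac14\ \mbox{ on }R\cap\{|s|=\tfrac12\}.
\end{equation}
We use $(\theta,\sigma)$ as coordinates in a neighbourhood of the union of $R$ and the circle $\{s=0\}$. For $\zeta$ in this neighbourhood and $\tau\in\RR$ put
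\[
\Psi(\zeta,\tau)=(z_\kappa(\zeta),\ w_\kappa(\zeta)+\tau+i\sigma^2)\in\partial T .
\]

We claim that $\Psi$ is injective in a neighbourhood of the compact set
\[
Z=\{\zeta\in R,\ |\tau|\le\sigma^2\}\cup\{s=0,\ \tau=0\}.
\]
Near $Z$ we have $z'_\kappa\ne0$, so $\Psi$ is a local diffeomorphism into $\partial T$, and it is enough to check injectivity on $Z$. For small $\kappa$ the function $z_\kappa$ is injective on $\{|\theta|\le\pi/3,\ |s|\le1/2\}$. Thus $\Psi$ is injective on each of the two parts of $Z$. Suppose $\Psi(\zeta,\tau)=\gamma(\theta')$ with $\zeta\in R$ and $|\tau|\le\sigma^2$. Comparing $x$-coordinates gives $s=O(\kappa)$, hence $\tau=O(\kappa^2)$. Comparing $t$-coordinates then gives $\cos^3\theta'=\cos^3\theta+O(\kappa)$. So $|\theta'|\le\pi/3$ modulo $2\pi$, and injectivity of $z_\kappa$ yields $(\zeta,\tau)=(\theta',0)$. The claim is proved.

\smallskip
{\it The sets.} In the $(\sigma,\tau)$-plane let $Q^\pm=\{\frac12\le\pm\sigma\le2,\ |\tau|\le\sigma^2\}$. Let $S^+$ be the union of $Q^+$ and the segment from $(1,1)$ to $(-1,4)$. Let $S^-$ be the union of $Q^-$ and the broken line with successive vertices
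\[
(-2,4),\quad(-2,5),\quad(1,5),\quad(1,4).
\]
Both sets are compact and path connected. The two sets
\[
S^\pm\cup\{\pm\sigma\ge\tfrac12,\ |\tau|\le\sigma^2\}
\]
are disjoint. Indeed, the segment and the broken line do not meet, the segment has $\tau>\sigma^2$ where $\sigma\le-\frac12$, and the broken line has $\tau>\sigma^2$ where $\sigma\ge\frac12$. Consequently the following compact sets in $(\theta,\sigma,\tau)$-space are disjoint:
\[
Z^\pm=\{(\sigma/\ep,\tau/\ep^2)\in S^\pm\}\ \cup\ \{|\theta|\le\tfrac\pi4,\ \tfrac\ep2\le\pm\sigma\le\tfrac14,\ |\tau|\le\sigma^2\}.
\]
In the first part $\theta$ runs over the whole circle. For small $\ep$ the sets $Z^\pm$ lie in the neighbourhood of $Z$ found above, so $X^\pm=\Psi(Z^\pm)$ are disjoint.

As $\ep\to0$ the image of the first part of $Z^\pm$ shrinks to $\gamma$. A point of the second part is mapped within distance $O(\kappa)$ of the point $(\sigma,-\sin\theta\cosh s,\tau)$, which belongs to $\Pi^\pm$. Hence $X^\pm$ lies in the $\eta$-neighbourhood of $\Pi^\pm$ if $\kappa$ and $\ep$ are small.

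\smallskip
{\it The annuli.} Let $P$ be a polynomial without zeros on $X^+\cup X^-$, and put
\[
g(\zeta,c)=P(z_\kappa(\zeta),w_\kappa(\zeta)+c).
\]
Since $S^\pm$ is path connected, the loops $\theta\mapsto P(\Psi(\theta,\sigma,\tau))$ with $(\sigma/\ep,\tau/\ep^2)\in S^\pm$ all have the same winding number $\nu^\pm$ about zero. For small $c$ with $\im c>0$ consider the annulus $V_c=\{\zeta:\sigma^2\le\im c\}$. On its boundary circles $\sigma=\pm\sqrt{\im c}$ we have $g(\zeta,c)=P(\Psi(\zeta,\re c))$.

Take $c=\ep^2(4+i)$. Since $(-1,4)\in S^+$ and $(1,4)\in S^-$, the function $g(\cdot,c)$ has exactly $\nu^+-\nu^-$ zeros on $V_c$. Next take $c=\ep^2c'$ with $|c'-i|\le\frac12$. Then $(\pm\sqrt{\im c'},\re c')\in Q^\pm$, so there are exactly $\nu^--\nu^+$ zeros. Neither number is negative. Hence both vanish, and
\begin{equation}\label{ann}
g(\zeta,c)\ne0\qquad\mbox{if }\ |c-i\ep^2|\le\ep^2/2\ \mbox{ and }\ \zeta\in V_c .
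\end{equation}

\smallskip
{\it The inflation.} Let $\phi(\zeta)=\cos^22\zeta$. On $R$ we have, by (\ref{sig}), $|\cos2\zeta-\cos2\theta|\le4|s|\le8|\sigma|$. Therefore
\[
|\phi(\zeta)-\phi(\theta)|\le16|\sigma|\cos2\theta+64\sigma^2\le\tfrac1{10}\phi(\theta)+704\,\sigma^2 .
\]
Fix $\lambda\in\CC$ with $|\lambda-i\lambda_0|\le\lambda_0/10$. For $\mu\in[0,1]$ and $\zeta\in R$ put
\[
c=c_\mu(\zeta)=i\ep^2+\mu\lambda\phi(\zeta),\qquad m=\ep^2+\mu\lambda_0\phi(\theta).
\]
Since $704|\lambda|<\frac1{10}$, we obtain
\begin{equation}\label{cm}
|c-im|\le|\mu\lambda|\,|\phi(\zeta)-\phi(\theta)|+\mu|\lambda-i\lambda_0|\,\phi(\theta)\le\frac m4+\frac{\sigma^2}{10}.
\end{equation}
Let $\CF=\{(\mu,\zeta)\in[0,1]\times R:\ \sigma^2\le\im c\}$. On $\CF$ inequality (\ref{cm}) gives first $\sigma^2\le\frac{25}{18}m$ and then
\begin{equation}\label{half}
|c-im|\le m/2 .
\end{equation}
In particular $|\sigma|<\frac14$ on $\CF$, and so $|s|<\frac12$. Let $\CF^\circ$ be the part of $\CF$ where $|\theta|<\pi/4$ and $\sigma^2<\im c$. It is open in $[0,1]\times\CC$.

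We check the hypotheses of lemma 1 for the function $g(\zeta,c_\mu(\zeta))$. At points of $\CF$ with $\mu=0$ or $|\theta|=\pi/4$ we have $m=\ep^2$, and the function is non-zero by (\ref{half}) and (\ref{ann}). At points with $\sigma^2=\im c$, inequality (\ref{half}) gives $|\re c|\le m/2\le\sigma^2$, and hence also $|\sigma|\ge\ep/2$. So $(\zeta,\re c)\in Z^+\cup Z^-$, and the function equals $P(\Psi(\zeta,\re c))\ne0$. By lemma 1 it has no zeros on $\CF$.

For $\mu=1$, (\ref{cm}) gives $\im c\ge\frac34\lambda_0\phi(\theta)-\frac1{10}\sigma^2$, while $|\sigma|\le2|s|$. Hence the slice $\CF_1$ contains a disc $\{|\zeta|\le r_0\}$, where $r_0>0$ is an absolute constant. We have shown that $h(X^+\cup X^-)$ contains the image of the bidisc $\{|\zeta|\le r_0,\ |\lambda-i\lambda_0|\le\lambda_0/10\}$ under the holomorphic map
\[
(\zeta,\lambda)\mapsto(z_\kappa(\zeta),\ w_\kappa(\zeta)+i\ep^2+\lambda\phi(\zeta)).
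\]
As $\kappa,\ep\to0$ these maps converge uniformly to $(-i\sin\zeta,\lambda\phi(\zeta))$. The limit fixes $(0,i\lambda_0)$ and has non-zero Jacobian there. So for all small $\kappa$ and $\ep$ the images contain a fixed neighbourhood $W$ of $(0,i\lambda_0)$. \qed

\noindent{\bf Preparation of the proof of the theorem.} To treat both parts together we write $\CH_1(X)=\hat X$ and $\CH_2(X)=h(X)$. The following facts are immediate from the definitions.
\begin{itemize}
\item If $Y$ is compact and $Y\subset\CH_k(X)$, then $\CH_k(Y)\subset\CH_k(X)$.
\item For a decreasing sequence of compact sets, $\CH_k(\bigcap X_N)=\bigcap\CH_k(X_N)$.
\item If the denominators of a rational map $F$ have no zeros on $X$, they have none on $h(X)$, and $F(h(X))\subset h(F(X))$.
\end{itemize}
We also use the sum theorem of dimension theory \cite{HW}: a compact metric space which is a finite or countable union of totally disconnected compact sets is totally disconnected. It makes our problem local.

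Propositions 1 and 2 produce a totally disconnected set with large rational hull in the boundary of the model domain
\[
\Omega=\{(z,w)\in\CC^{n-1}\times\CC:\ 2\im w>|z|^2\}.
\]
Proposition 3 uses scaled copies of this set to break a subset of a strictly convex boundary into small pieces. Proposition 4 reduces the Hausdorff content. The sets of the theorem come from applying the last two propositions alternately.

For $a=(z_a,w_a)\in\partial T$ put $x_a=\re z_a$. The affine maps
\[
\Theta_a(z,w)=(z+z_a,\ w+2ix_az+w_a),\qquad\Lambda_\delta(z,w)=(\sqrt\delta\,z,\ \delta w)\quad(\delta>0)
\]
preserve $T$. The map $\Theta_a$ takes $0$ to $a$ and commutes with translations in $w$. If $x_a=0$ it is the ordinary translation by $a$. Moreover $\Lambda_\delta\Theta_a=\Theta_{\Lambda_\delta a}\Lambda_\delta$.

\head{Proposition 1.} {\it There are disjoint closed sets $\Sigma^\pm\subset\partial T\cap\{\pm x>-1\}$ and a compact set $Y\subset\partial T$ such that}
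\[
a+(0,i\lambda_0)\in h\big((\Sigma^+\cup\Sigma^-)\cap\Theta_a(Y)\big)\qquad\mbox{\it for all }a\in\partial T .
\]

\noindent{\bf Proof.} Choose $b\in(0,1)$ so that $a+(0,i\lambda_0)\in W$ for all $a\in\partial T$ whose three coordinates have modulus at most $2b$. Take an integer $M>2/b$. Let $\Gamma$ be the lattice of the points
\[
\omega=(0,\ jb,\ (l+j/M)b)\in\partial T,\qquad j,l\in\ZZ .
\]
If $\omega\in\Gamma\setminus\{0\}$ has $t$-coordinate zero, its $y$-coordinate has modulus at least $Mb>2$. Hence $I\cap(I+\omega)=\emptyset$, and so $\Pi^+\cap(\Pi^-+\omega)=\emptyset$, for all $\omega\in\Gamma\setminus\{0\}$. Choose $\eta<b$ less than half the distance from $\Pi^+$ to the closed set $\bigcup_{\omega\ne0}(\Pi^-+\omega)$. With $X^\pm$ from the main lemma put
\[
\Sigma^\pm=\{\pm x\ge b\}\cup\bigcup_{\omega\in\Gamma}(X^\pm+\omega)\subset\partial T .
\]
These sets are closed and disjoint, and $\Sigma^\pm\subset\{\pm x>-b\}$. Write $X=X^+\cup X^-$.

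Suppose $|x_a|\le2b$. There is $\omega\in\Gamma$ such that the coordinates of $a-\omega$ have modulus at most $2b$. Then $a+(0,i\lambda_0)\in W+\omega\subset h(X+\omega)$. Also $X+\omega=\Theta_a(\Theta_{a-\omega}^{-1}(X))$, and $\Theta_{a-\omega}^{-1}(X)$ lies in a compact set independent of $a$.

Suppose $x_a\ge2b$. Put $\rho=\lambda_0/b$ and consider the curves
\[
\zeta\mapsto\big(\zeta,\ i(c+\rho\zeta+\zeta^2/2)\big),\qquad-\rho^2\le c\le\lambda_0 .
\]
Such a point lies in $\overline T$ exactly when $|\zeta-\rho|^2\le2c+\rho^2$. This is impossible for $c=-\rho^2$, and for every $c$ it implies $\re\zeta\ge-\lambda_0/\rho=-b$. By corollary 1, $(0,i\lambda_0)\in h(Y^+)$ for a compact set $Y^+\subset\partial T\cap\{x\ge-b\}$. Hence $a+(0,i\lambda_0)\in h(\Theta_a(Y^+))$, and $\Theta_a(Y^+)\subset\{x\ge b\}\subset\Sigma^+$. The case $x_a\le-2b$ is symmetric under $z\mapsto-z$. \qed

\noindent{\bf Corollary 2.} {\it Let $X\subset U\subset\partial\Omega$, with $X$ compact and $U$ open in $\partial\Omega$, and let $\alpha<\beta$. For all small $\delta>0$ there are disjoint compact sets $X'_-\subset U\cap\{\re z_1<\beta\}$ and $X'_+\subset U\cap\{\re z_1>\alpha\}$ such that}
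\[
X+(0,i\delta)\subset h(X'_-\cup X'_+).
\]

\noindent{\bf Proof.} Fix $e\in\partial T$ with $x_e=(\alpha+\beta)/2$. For $v\in\CC^{n-2}$ let $J_v:\CC^2\to\CC^n$ be $\Theta_e$ followed by the polynomial map
\[
(z_1,w)\mapsto(z_1,\ v,\ w-\tfrac i2z_1^2+\tfrac i2|v|^2).
\]
The map $(v,a)\mapsto J_v(a)$ is a homeomorphism of $\CC^{n-2}\times\partial T$ onto $\partial\Omega$. Each $J_v$ commutes with translations in $w$, and $\re z_1\circ J_v=x+x_e$. Let $X_1\subset U$ be a compact neighbourhood of $X$, write $\Lambda=\Lambda_{\delta/\lambda_0}$, and put
\[
X'_\pm=X_1\cap\bigcup\nolimits_vJ_v(\Lambda\Sigma^\pm).
\]
These sets are compact and disjoint, and for small $\delta$ they lie in the required half-spaces. Let $J_v(a)\in X$. Proposition 1, applied to $\Lambda^{-1}a$, gives
\[
J_v(a)+(0,i\delta)\in h\Big(J_v\big(\Lambda(\Sigma^+\cup\Sigma^-)\cap\Theta_a(\Lambda Y)\big)\Big).
\]
The pairs $(v,a)$ in question form a compact set, and $\Lambda Y$ shrinks to $0$ as $\delta\to0$. So for small $\delta$ all the sets $J_v(\Theta_a(\Lambda Y))$ lie in $X_1$. \qed

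\noindent{\bf Proposition 2.} {\it For every compact set $K\subset\Omega$ there is a totally disconnected compact set $E_0\subset\partial\Omega$ with $K\subset\Int h(E_0)$.}

\head{Proof.} The affine automorphisms of $\Omega$ act transitively on $\Omega$. By compactness and the sum theorem it suffices to find one totally disconnected compact set in $\partial\Omega$ whose rational hull has an interior point. (Such a point lies in $\Omega$, since $\Omega$ is convex.)

Let $U_0=\partial\Omega\cap\{z_1\ne0\}$, and note that $w\ne0$ on $U_0$. The real and imaginary parts of $z_1,\dots,z_{n-1}$ and $z_1/w$ separate the points of $U_0$. Each of these functions has the form $u=\re z_1\circ S$. Here $S$ is a unitary map in $z$, possibly composed with the inversion $(z,w)\mapsto(z/w,-1/w)$. The map $S$ is a biholomorphism of $\{w\ne0\}$ preserving $\partial\Omega$, and $S$ and $S^{-1}$ are rational with denominator $w$ or $1$. So $S(h(X))=h(S(X))$ for compact $X\subset U_0$. Enumerate as $(u_N,\alpha_N,\beta_N)$, $N\ge1$, all triples consisting of such a function and two rational numbers $\alpha_N<\beta_N$.

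Let $X_0\subset U_0$ be a compact set with non-empty interior in $\partial\Omega$. Corollary 2, applied to a closed ball in this interior, shows that $h(X_0)$ has interior points. Fix a closed ball $K_0\subset\Int h(X_0)$.

Suppose we have a compact set $X_{N-1}$ and an open set $U_{N-1}$ with $X_{N-1}\subset U_{N-1}\subset U_0$ and $K_0\subset\Int h(X_{N-1})$. Let $S$ correspond to $u_N$. Apply corollary 2 to $S(X_{N-1})$, $S(U_{N-1})$, $\alpha_N$ and $\beta_N$. The hull of $X'_-\cup X'_+$ contains $h(S(X_{N-1}))+(0,i\delta)$, which is a neighbourhood of $S(K_0)$ for small $\delta$. So $X_N=S^{-1}(X'_-\cup X'_+)$ satisfies $K_0\subset\Int h(X_N)$. Choose a neighbourhood $U_N$ of $X_N$ whose closure is a disjoint union of two compact subsets of $U_{N-1}$, one in $\{u_N<\beta_N\}$ and one in $\{u_N>\alpha_N\}$.

The rational hull of $E_0=\bigcap_{N\ge1}\overline{U_N}$ contains $K_0$. Any two distinct points of $E_0$ can be labelled $p,p'$ so that $u_N(p)<\alpha_N<\beta_N<u_N(p')$ for some $N$. They then lie in different parts of $\overline{U_N}$. Hence $E_0$ is totally disconnected. \qed

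\noindent{\bf Strictly convex domains.} From now on $D=\{r<0\}$ is a bounded domain containing $0$, where $r$ is of class $C^2$ and has positive definite real Hessian on a compact convex neighbourhood of $\overline D$. Write $\partial r(p)v=\sum_jv_j\,\partial r/\partial p_j(p)$. On this neighbourhood we use the usual non-isotropic quasi-distance
\[
d(p,p')=|p-p'|^2+|\partial r(p)(p-p')|+|\partial r(p')(p-p')| .
\]
Since $\partial r$ is Lipschitz, there is a constant $A\ge1$ such that
\begin{equation}\label{tri}
d(p_0,p_3)\le A\big(d(p_0,p_1)+d(p_1,p_2)+d(p_2,p_3)\big).
\end{equation}
For $b\in\partial D$ and $p\in\overline D$, Taylor's formula and strict convexity give $|p-b|^2\le-C\re\partial r(b)(p-b)$. Hence
\begin{equation}\label{conv}
d(b,p)\le C|\partial r(b)(p-b)| .
\end{equation}

\head{Lemma 2.} {\it There is a constant $C$ such that for all $b\in\partial D$ and $p\in\overline D$}
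\[
p\in h\big(\{b'\in\partial D:\ d(b,b')\le C\,d(b,p)\}\big).
\]

\noindent{\bf Proof.} Take $e\ne0$ with $\partial r(b)e=0$. Apply corollary 1 to the lines $\varphi_\mu(\zeta)=b+\mu(p-b)+\zeta e$. On them $|\partial r(b)(\,\cdot-b)|\le d(b,p)$, and the assertion follows from (\ref{conv}). \qed

The next lemma is the standard approximation of a strictly pseudoconvex boundary by $\partial\Omega$.

\head{Lemma 3.} {\it For $a\in\partial D$ and $\delta>0$ there are polynomial automorphisms $F_a=F_{a,\delta}$ of $\CC^n$, with $F_a(0)=a$, which have the following properties uniformly in $a$.

\smallskip\noindent
a) $\delta^{-1}r(F_a(z,w))\to\frac12|z|^2-\im w$ as $\delta\to0$, uniformly on bounded sets.

\smallskip\noindent
b) For each bounded set there is $C$ such that, for $\xi,\xi'$ in this set and small $\delta$,
\[
C^{-1}\delta|\xi-\xi'|^2\le d(F_a(\xi),F_a(\xi'))\le C\delta|\xi-\xi'| .
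\]

\noindent
c) For each $R>0$ the points $F_a^{-1}(p)$ with $d(a,p)\le R\delta$ and $\delta\le1$ form a bounded set.}

\head{Proof.} Write
\[
r(a+v)=2\re\partial r(a)v+\re H_a(v)+\mathcal L_a(v)+o(|v|^2),
\]
where $H_a$ is a holomorphic quadratic form and $\mathcal L_a$ is the Levi form. Choose a linear isomorphism $L_a$ of $\CC^{n-1}$ onto $\ker\partial r(a)$ with $\mathcal L_a(L_az)=\frac12|z|^2$. Let $n_a$ be the vector orthogonal to this kernel with $\partial r(a)n_a=i/2$. The linear maps $(z,w)\mapsto L_az+wn_a$ and their inverses are uniformly bounded. Put
\[
F_a(z,w)=a+\sqrt\delta\,L_az+\delta\tilde w\,n_a,\qquad\tilde w=w+iH_a(L_az).
\]
Substitution gives a). If $d(a,p)\le R\delta$, then $|p-a|=O(\sqrt\delta)$ and $|\partial r(a)(p-a)|=O(\delta)$. So $z$ and $\tilde w$ are bounded, which is c).

For b) let $p=F_a(\xi)$, $p'=F_a(\xi')$ and $d=d(p,p')$. We have
\[
C^{-1}\sqrt\delta\,|z-z'|\le|p-p'|\le C\sqrt\delta\,|\xi-\xi'|,\qquad\partial r(a)(p-p')=\tfrac i2\delta(\tilde w-\tilde w').
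\]
Replacing $\partial r(a)$ by $\partial r(p)$ or $\partial r(p')$ changes the last expression by at most $C\sqrt\delta\,|p-p'|$. This gives the upper bound, and in particular $d\le C\delta$. It also gives $|z-z'|\le C\sqrt{d/\delta}$ and $\delta|\tilde w-\tilde w'|\le C(d+\sqrt{\delta d})\le C'\sqrt{\delta d}$, which is the lower bound. \qed

In the following proposition we cover a level set by hulls of scaled copies of the set of proposition 2. The copies overlap, and we keep their union disconnected by the method used to prove the sum theorem.

\head{Proposition 3.} {\it Let $X\subset U\subset\partial D$, with $X$ compact and $U$ open in $\partial D$. For all small $\delta>0$ there is a compact set $X'\subset U$ with $(1-\delta)X\subset h(X')$ which is a finite disjoint union of compact sets of diameter at most $\sqrt{2A\delta}$.}

\head{Proof.} Let $\{a_j\}$ be a maximal subset of $X$ with $d(a_i,a_j)\ge\delta$ for $i\ne j$. It is finite. If $p\in(1-\delta)X$, then $d(a_j,p)\le C\delta$ for some $j$, and $r(p)\le\delta r(0)<0$ by convexity. By lemma 3a and 3c there is a compact set $K\subset\Omega$, independent of $\delta$, such that for small $\delta$
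\begin{equation}\label{cover}
(1-\delta)X\subset\bigcup\nolimits_jF_{a_j}(K).
\end{equation}
Let $E_0$ be the set which proposition 2 gives for $K$. We first prove the following assertion.

\smallskip
$(*)$ {\it There is a constant $C_0$, and for each $\alpha\in(0,1]$ there is $\beta\in(0,\alpha]$, such that for all small $\delta$ and all $a\in\partial D$ one can find a compact set $Y_a\subset\partial D\cap\{d(a,\cdot)\le C_0\delta\}$ with $F_a(K)\subset h(Y_a)$ which is a finite union of compact pieces of $d$-diameter at most $\alpha\delta$ at mutual $d$-distance at least $\beta\delta$.}

\smallskip
Let $\ep\in(0,1)$ be so small that $K\subset h(E_0+(0,i\ep))$. Put
\[
Y_a=\{b'\in\partial D:\ d(F_a(\xi),b')\le C_1\ep\delta\ \mbox{ for some }\xi\in E_0\}.
\]
Let $\xi\in E_0$ and let $\delta$ be small, depending on $\ep$. By lemma 3a the point $p=F_a(\xi+(0,i\ep))$ lies in $D$, while $F_a(\xi-(0,i\ep))$ does not. So $b=F_a(\xi+(0,i\ep'))\in\partial D$ for some $\ep'\in[-\ep,\ep]$. By lemma 3b both $d(b,p)$ and $d(F_a(\xi),b)$ are at most $C\ep\delta$. Lemma 2 and (\ref{tri}) give $p\in h(Y_a)$, provided $C_1$ is a large enough constant independent of $\ep$ and $\delta$. Hence $F_a(K)\subset h(Y_a)$. Lemma 3b and (\ref{tri}) also provide $C_0$.

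Split $E_0$ into finitely many disjoint compact sets of diameter at most $\rho$, and let $\rho'>0$ be a lower bound for their mutual distances. The corresponding pieces of $Y_a$ have $d$-diameter at most $A(C\rho+2C_1\ep)\delta$. Their mutual $d$-distances are at least $(\rho'^2/(AC)-2C_1\ep)\delta$. Choosing first $\rho$ and then $\ep$ small we obtain $(*)$.

\smallskip
Put $R=A(2C_0+1)$. If $d(a_i,a_j)>R\delta$, then $Y_{a_i}$ and $Y_{a_j}$ have $d$-distance at least $\delta$. For fixed $i$, the points $F_{a_i}^{-1}(a_j)$ with $d(a_i,a_j)\le R\delta$ lie in a fixed bounded set by lemma 3c, and they are uniformly separated by lemma 3b. So their number is at most some $m$ independent of $i$ and $\delta$. We can therefore colour the points $a_j$ with colours $1,\dots,m$ so that distinct points of the same colour have $d$-distance greater than $R\delta$.

Put $\alpha_1=1$. Given $\alpha_l$, take $\beta_l$ from $(*)$ and put $\alpha_{l+1}=\beta_l/(4A)$. These numbers do not depend on $\delta$. Now let $\delta$ be so small that $(*)$ applies to $\alpha_1,\dots,\alpha_m$. Let $Y^l$ be the union, over the points $a_j$ of colour $l$, of the sets $Y_{a_j}$ constructed with $\alpha=\alpha_l$. Then $Y^l$ consists of finitely many compact pieces of $d$-diameter at most $\alpha_l\delta$ at mutual $d$-distance at least $\beta_l\delta$.

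We show by downward induction on $l$ that $Y^l\cup\dots\cup Y^m$ is a finite disjoint union of compact sets, called clusters, of $d$-diameter at most $2A\alpha_l\delta$. For $l=m$ this is clear. The clusters for $l+1$ have $d$-diameter at most $\beta_l\delta/2$, so each of them meets at most one piece of $Y^l$. Unite each piece of $Y^l$ with the clusters that meet it, and keep the remaining clusters. The resulting compact sets are disjoint. By (\ref{tri}) their $d$-diameter is at most $A(\alpha_l+\beta_l)\delta\le2A\alpha_l\delta$.

Take $X'=Y^1\cup\dots\cup Y^m$. Its clusters have Euclidean diameter at most $\sqrt{2A\delta}$. It lies within distance $\sqrt{C_0\delta}$ of $X$, hence in $U$ for small $\delta$. Its rational hull contains $(1-\delta)X$ by (\ref{cover}). \qed

The main lemma of \cite{J1} exploits the fact that the $\ep$-tubes around two intersecting complex lines control a ball of radius about $\sqrt\ep$. We use the same effect with many lines through one point, which brings the exponent as close to zero as we wish. For dimension estimates in $\CC^n$ without a boundary constraint compare \cite{J2}.

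\head{Proposition 4.} {\it Let $X\subset U\subset\partial D$ be as in proposition 3, and let $k\in\{1,2\}$. For all small $\delta>0$ the following holds. Given $\chi>k$ and $\eta>0$, there is a compact set $X'\subset U$ with $(1-\delta)X\subset\CH_k(X')$ which is covered by finitely many open balls $B_j$ with $\sum({\rm diam}\,B_j)^\chi<\eta$.}

\head{Proof.} By compactness it is enough to show that each point $p_0=(1-\delta)a$, $a\in X$, has a neighbourhood $B$, independent of $\eta$, for which the assertion holds with $B$ in place of $(1-\delta)X$. Choose unitary coordinates in which $\partial r(a)(1,0,\dots,0)=0$. For $p\in\CC^n$ and $u\in\CC^{n-1}$ consider the lines
\[
\varphi_\mu(\zeta)=p+2(1-\mu)\delta a+\zeta\cdot(1,u),\qquad0\le\mu\le1 .
\]
Let first $p=p_0$ and $u=0$. The line $\varphi_0(\CC)$ passes through $(1+\delta)a$ and is parallel to the tangent hyperplane at $a$, so it misses $\overline D$. By (\ref{conv}) all the lines meet $\partial D$ within distance $O(\sqrt\delta)$ of $a$. Hence they meet it only in $U$ if $\delta$ is small, uniformly in $a\in X$. Both properties persist for $p$ in a closed ball $B\subset D$ around $p_0$ and for $\max|u_l|\le2\rho$, with some $\rho\in(0,\frac12)$. For such $p$ and $u$ put
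\[
S_1(p,u)=\partial D\cap\varphi_1(\CC),\qquad S_2(p,u)=\partial D\cap\bigcup\nolimits_\mu\varphi_\mu(\CC).
\]
By the maximum principle for $k=1$, and by corollary 1 for $k=2$, there is a fixed $R_0>0$ with
\begin{equation}\label{discs}
\{p+\zeta\cdot(1,u):\ |\zeta|\le R_0\}\subset\CH_k(S_k(p,u)).
\end{equation}

Fix an integer $m$ with $2n(n-1)/m<\chi-k$. From here on constants may depend on everything chosen so far, but not on $p\in B$ or $\ep$. For small $\ep$ the set
\[
L_\ep=\{v\in\CC:\ |v^m-\rho^m|\le\ep\}
\]
lies within distance $C\ep$ of the $m$ roots of $v^m=\rho^m$. Let $Z_\ep(p)\subset U$ be the union of the sets $S_k(p,u)$ over $u\in L_\ep^{n-1}$. It is compact.

Each $S_k(p,u)-p$ lies in a real subspace of dimension at most $k+1$, spanned by $(1,u)$, $i(1,u)$ and, if $k=2$, the vector $a$. So the directions from $p$ to the points of $Z_\ep(p)$ lie within distance $C\ep$ of $m^{n-1}$ great spheres of dimension at most $k$. The radial parametrization of $\partial D$ by directions from $p$ is Lipschitz, uniformly in $p\in B$. Hence $Z_\ep(p)$ is covered by $C\ep^{-k}$ balls of radius $\ep$.

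We claim that $\CH_k(Z_\ep(p))$ contains the open polydisc $\Delta(p)$ with centre $p$ and radius $\frac12R_0(\ep/2)^{(n-1)/m}$. Let $g$ be a polynomial of degree at most $j$ in one variable. The maximum principle for $g^m/(v^m-\rho^m)^j$ on the complement of $L_\ep$ in the Riemann sphere gives
\[
|g(v)|\le(2/\ep)^{j/m}\max\nolimits_{L_\ep}|g|\qquad(|v|\le1).
\]
Suppose $f$ is holomorphic near the discs (\ref{discs}) with $u\in L_\ep^{n-1}$, and $|f|\le M$ on them. Let $f(p+\xi)=\sum f_j(\xi)$ be its expansion in homogeneous polynomials. Cauchy's estimate gives $|f_j(1,u)|\le MR_0^{-j}$ for $u\in L_\ep^{n-1}$. Apply the preceding inequality in each of the variables $u_l$. By homogeneity we get $|f_j|\le MR_0^{-j}(2/\ep)^{j(n-1)/m}$ on the unit torus, and so on the unit polydisc. Thus the series converges on $\Delta(p)$, and its sum is bounded there by $2M$.

For $k=2$ take $f=1/P$, where $P$ is a polynomial without zeros on $Z_\ep(p)$. This is allowed by (\ref{discs}). The product of $P$ and the sum of the series is $1$ on $\Delta(p)$, so $P$ has no zeros there. For $k=1$ take $f=P^l$, extract $l$-th roots and let $l\to\infty$. This gives $|P|\le\max_{Z_\ep(p)}|P|$ on $\Delta(p)$. The claim follows.

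Cover $B$ by at most $C\ep^{-2n(n-1)/m}$ polydiscs $\Delta(p)$ with $p\in B$, and let $X'$ be the union of the corresponding sets $Z_\ep(p)$. Then $B\subset\CH_k(X')$. The sum of the $\chi$-th powers of the diameters of the covering balls is at most $C\ep^{\chi-k-2n(n-1)/m}$, which tends to zero with $\ep$. \qed

\noindent{\bf Proof of the theorem.} Put $k=2$ for part (A) and $k=1$ for part (B).

\head{Step 1.} {\it Let $X\subset U\subset\partial D$ be as in proposition 3, and let $K'\subset\Int\CH_k(X)$ be compact. Then there is a totally disconnected compact set $E\subset U$ of Hausdorff dimension at most $k$ with $K'\subset\CH_k(E)$.}

\smallskip
If $(1-\delta)X\subset\CH_k(X')$, then $(1-\delta)\CH_k(X)\subset\CH_k(X')$. For small $\delta$ the left hand side is a neighbourhood of $K'$. So both proposition 3 and proposition 4 preserve the property that $K'$ lies in the interior of the hull.

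Start with $X_0=X$ and $U_0=U$. Suppose $X_{N-1}\subset U_{N-1}$ are given, with $K'\subset\Int\CH_k(X_{N-1})$. Proposition 3 yields $X'\subset U_{N-1}$ with $K'\subset\Int\CH_k(X')$. If $\delta$ is small, $X'$ has an open neighbourhood $U'$ whose closure lies in $U_{N-1}$ and is a finite disjoint union of compact sets of diameter less than $1/N$. Apply proposition 4 to $X'\subset U'$ with $\chi=k+1/N$ and $\eta=1/N$, and call the resulting set $X_N$. Let $U_N$ be an open neighbourhood of $X_N$ whose closure lies in $U'$ and in the union of the covering balls.

The set $E=\bigcap_{N\ge1}\overline{U_N}$ is totally disconnected and satisfies $K'\subset\CH_k(E)$. Its $\chi$-dimensional Hausdorff measure is zero for every $\chi>k$.

\head{Step 2.} Let $q\in\partial G$. By Narasimhan's lemma (see \cite{K}) there are holomorphic coordinates centred at $q$ in which $G$ has a local defining function $r_0$ with positive definite real Hessian near a closed ball $\{|p|\le2R\}$. Let $\psi$ be smooth, convex and non-decreasing, zero on $(-\infty,R^2]$, and so large at $4R^2$ that $r=r_0+\psi(|p|^2)$ is positive for $|p|=2R$. After a translation, $D=\{r<0\}$ is a domain of the kind considered above. It is contained in $G$ and coincides with $G$ near $q$.

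Let $U$ be an open neighbourhood of $q$ in $\partial D$ contained in $\partial G$, and let $X\subset U$ be a compact neighbourhood of $q$. By lemma 2 with $b=q$ there is an open set $O_q\ni q$ in $\CC^n$ with $O_q\cap G\subset\Int h(X)$. Here hulls are taken in the local coordinates.

Cover $\partial G$ by finitely many of the sets $O_q$. Choose an open set $G'$ with $K\subset G'\Subset G$ whose boundary lies in their union. Write $\partial G'$ as a union of compact sets $K_q\subset O_q\cap G$. Step 1 gives totally disconnected compact sets $E_q\subset\partial G\cap\partial D$ of Hausdorff dimension at most $k$ with $K_q\subset\CH_k(E_q)$ in the respective coordinates. Let $E$ be their union. It is totally disconnected by the sum theorem.

Let $f\in A(G)$. On each of the convex sets $\overline D$ the function $f$ is a uniform limit of polynomials in the local coordinates, by dilation and the Oka--Weil theorem. For $k=1$ it follows that $\max_{\partial G'}|f|\le\max_E|f|$, and the maximum principle gives the inequality in (B). For $k=2$ it follows, by compactness of $E_q$, that $f(K_q)\subset f(E_q)$. Thus $f(\partial G')\subset f(E)$. Moreover $f(G')\subset f(\partial G')$. Otherwise some level set of $f$ in $G'$ would be a non-empty compact analytic set of dimension at least $n-1\ge1$, which is impossible. Hence $f(K)\subset f(E)$.

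\head{Step 3.} The set $E$ has at most countably many isolated points $e_j$. For each of them add to $E$ a Cantor set in $\partial G$ which contains $e_j$, has diameter less than $1/j$ and has Hausdorff dimension zero. The enlarged set is compact and perfect, and it is totally disconnected by the sum theorem. So it is a Cantor set, and its Hausdorff dimension is still at most $k$.

It remains to bound the dimension from below. We may enlarge $K$ at the outset so that it contains a ball. Let $E$ be any compact set, and let $\pi$ be the projection to the first coordinate. If $K\subset h(E)$, then $\pi(E)$ contains a disc, so $E$ has Hausdorff dimension at least two. If $E$ has Hausdorff dimension less than one, then $\pi(E)$ is a totally disconnected compact subset of $\CC$. It is therefore polynomially convex and has no interior. Since $\pi(\hat E)\subset\widehat{\pi(E)}$, the hull $\hat E$ cannot contain $K$. This proves the theorem. \qed

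\noindent{\bf Remark 2.} {\it The sets of part (B) are rationally convex.}

\smallskip
Indeed, their coordinate projections have area zero. By the Hartogs--Rosenthal theorem the conjugate coordinate functions, and hence all continuous functions, are uniform limits of rational functions on them. So the dimension decides whether the rational hull can be large, and both cases occur on every strictly pseudoconvex boundary.

\head{Remark 3.} {\it The rational hull of an arbitrary compact set $X$ in the unit sphere is a limit, in the Hausdorff metric, of rational hulls of Cantor sets in the sphere. The same holds for polynomial hulls.}

\smallskip
Let $U$ be an open neighbourhood of $X$ in the sphere, and let $X_1\subset U$ be a compact one. By lemma 2, $(1-\delta)X\subset\Int h(X_1)$ for small $\delta$. Steps 1 and 3 give a Cantor set $E\subset U$ with
\[
(1-\delta)\CH_k(X)\subset\CH_k(E)\subset\CH_k(\overline U).
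\]
Now let $U$ shrink to $X$ and let $\delta\to0$.

\medskip
Two questions remain. We do not know whether the set in part (A) can have finite two-dimensional Hausdorff measure. For $n\ge3$ our sets meet every complex hypersurface passing through $K$. It would be interesting to know whether a Cantor set in the sphere can also meet every complex curve passing through $K$, as the Cantor sets of Izzo \cite{I} do without the boundary constraint.

\begin{thebibliography}{HW}

\bibitem[A]{A} H. Alexander, Disks with boundaries in totally real and Lagrangian manifolds, {\it Duke Math. J.} 100 (1999), 131--138.

\bibitem[B]{B} R. F. Basener, On rationally convex hulls, {\it Trans. Amer. Math. Soc.} 182 (1973), 353--381.

\bibitem[DG]{DG} J. Duval and D. Gayet, Riemann surfaces and totally real tori, arXiv:0910.2139.

\bibitem[FS]{FS} F. Forstneri\v c and E. L. Stout, A new class of polynomially convex sets, {\it Ark. Mat.} 29 (1991).

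\bibitem[H]{H} G. M. Henkin, Envelopes of holomorphy of Jordan curves in $\CC^n$, {\it Proc. Steklov Inst. Math.} 253 (2006).

\bibitem[HW]{HW} W. Hurewicz and H. Wallman, {\it Dimension Theory}, Princeton University Press, 1941.

\bibitem[I]{I} A. J. Izzo, Spaces with polynomial hulls that contain no analytic discs, arXiv:1801.02252.

\bibitem[J1]{J1} B. J\"oricke, A Cantor set in the unit sphere in $\CC^2$ with large polynomial hull, {\it Michigan Math. J.} 53 (2005); arXiv:math/0406169.

\bibitem[J2]{J2} B. J\"oricke, Hausdorff dimension of Cantor sets and polynomial hulls, {\it Proc. Amer. Math. Soc.} 134 (2006).

\bibitem[K]{K} S. G. Krantz, {\it Function Theory of Several Complex Variables}, 2nd ed., AMS Chelsea, 2001.

\bibitem[R]{R} W. Rudin, Subalgebras of spaces of continuous functions, {\it Proc. Amer. Math. Soc.} 7 (1956), 825--830.

\bibitem[Ru]{Ru} L. Rudolph, Quasipositive annuli (Constructions of quasipositive knots and links, IV), {\it J. Knot Theory Ramifications} 1 (1992).

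\bibitem[S]{S} G. Stolzenberg, Polynomially and rationally convex sets, {\it Acta Math.} 109 (1963), 259--289.

\bibitem[V]{V} A. G. Vitushkin, On a problem of Rudin, {\it Dokl. Akad. Nauk SSSR} 213 (1973), 14--15.

\end{thebibliography}

\end{document}
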